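# Black hole entropy from the horizon theory of 2+1 gravity at finite level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the states of Carlip's horizon theory at finite Chern-Simons level $k$. If only rigid rotations are gauged, asymptotically half of the states have negative norm, and for every $k>2$ the entropy is one half of the Bekenstein-Hawking value. If all reparametrizations of the horizon circle are gauged, and their anomaly is cancelled by chiral fields on the horizon, every physical state has positive norm. The same count then gives the full Bekenstein-Hawking value, whichever fields are used.

## I. Introduction

The entropy of the 2+1 black hole [1] has by now been computed in many ways. Carlip [2] attributed it to Kac-Moody currents on the horizon, and Bañados and Gomberoff [3] derived the corresponding boundary action for any level $k$. Strominger [4] obtained it from Cardy's formula at infinity, which does not exhibit the states [5]. At finite $k$ the area term has been recovered as a measure on the space of holonomies [6,7], and torus partition functions with positive integer degeneracies and the right entropy have been constructed [8]. Explicit horizon states have also been proposed, with the help of extra quantization rules or an adjustable coupling [9].

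To our knowledge, two problems of the horizon theory of [2,3] have remained open. Its states were counted only for $k\to\infty$, and their growth in the non-Abelian theory was later taken as an assumption [10]. Also, the states include vectors of negative norm. In this paper we solve the first problem and modify the theory so as to remove the second.

We first count the states of the action of [3] exactly, for every $k>2$. The entropy is $2\pi r_+/8G$. The agreement with the Bekenstein-Hawking value found in [2,3] came from a normalization which we identify below.

We then allow the angular velocity of the horizon to depend on the angle. The resulting gauge symmetry has an anomaly, which we cancel with a unitary chiral conformal field theory on the horizon. All physical states now have positive norm. Our main result is that their number, in the ensemble of [2,3], is

$$\Omega\sim\sqrt{\frac{2}{\pi\mathcal S}}\;e^{\mathcal S}\qquad(\mathcal S\to\infty),\tag{1}$$

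where $\mathcal S$ is the finite-level form of $2\pi r_+/4G$. This holds for every $k>2$. Neither the exponent nor the prefactor depends on the chiral fields, whose central charge can be as small as 8. Finally, we quantize the theory in which the lapse is varied as well.

We keep the two assumptions of [2,3]: the entropy counts states at the horizon, and the second holonomy parameter $r_-$ is summed over. The horizon fields are a third assumption, so (1) is not a statement about pure gravity. The limitations of the ensemble are discussed at the end.

Several ingredients are borrowed. The improved Virasoro generators appear in [11] and the Abelian horizon currents in [12]. Cancelling a boundary anomaly against the bulk is the inflow mechanism, and anomaly cancellation has been used for horizon constraints before [13]. Independence of the field content is familiar from induced gravity [14]. The absence of ghosts is a case of the no-ghost theorem of string theory [15,16], whose short proof we include.

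## II. Classical Chern-Simons theory with a horizon as boundary

### A. The action

We set $\hbar=1$ and use the $2\times2$ generators $H,E,F$ of $SL(2,\mathbb R)$, with

$$[H,E]=E,\quad [H,F]=-F,\quad [E,F]=2H,\quad \mathrm{Tr}H^2=\tfrac12,\quad\mathrm{Tr}EF=1.$$

The action is [17]

$$I=kW[A]-\tilde kW[\tilde A]+B,\qquad W[A]=\frac1{4\pi}\int\mathrm{Tr}\Big(AdA+\frac23A^3\Big),\tag{2}$$

where $B$ is a boundary term, $A=\omega+e/l$, $\tilde A=\omega-e/l$ and $g_{\mu\nu}=2\,\mathrm{Tr}\,e_\mu e_\nu$. Einstein gravity has

$$k=\tilde k=\frac l{4G}.\tag{3}$$

Because of the trace convention, our $k$ is twice that of [3]. A difference between $k$ and $\tilde k$ adds a gravitational Chern-Simons term.

For the black hole, $A_\varphi$ and $\tilde A_\varphi$ are conjugate to $\mathcal J_0H$ and $\tilde{\mathcal J}_0H$, with $\mathcal J_0=(r_+-r_-)/l$ and $\tilde{\mathcal J}_0=-(r_++r_-)/l$. The zero modes of the currents are $s=k\mathcal J_0/2$ and $\tilde s=-\tilde k\tilde{\mathcal J}_0/2$. When (3) holds,

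$$s=\frac{r_+-r_-}{8G},\qquad \tilde s=\frac{r_++r_-}{8G},\qquad 2\pi\sigma\equiv2\pi(s+\tilde s)=\frac{2\pi r_+}{4G}.\tag{4}$$

The normalization will matter, so let us check it. With $M=(r_+^2+r_-^2)/8Gl^2$ and $J=r_+r_-/4Gl$, the classical Virasoro zero modes are $s^2/k=(lM-J)/2$ and $\tilde s^2/k=(lM+J)/2$, as they must be. For $k\ne\tilde k$, the quantity $2\pi\sigma$ is the Noether charge entropy including the Chern-Simons contribution [18].

At the inner boundary, with coordinates $(t,\varphi)$, the variation of $kW[A]$ leaves the term

$$-\frac k{4\pi}\int dt\,d\varphi\;\mathrm{Tr}(A_t\delta A_\varphi-A_\varphi\delta A_t).\tag{5}$$

The second connection gives a similar term of opposite sign.

### B. Boundary conditions

The conditions of [3] are $A_t=w(t)A_\varphi$ and $\tilde A_t=w(t)\tilde A_\varphi$, with $w(t)$ varied. They leave two Kac-Moody algebras subject to the single constraint $L_0+\tilde L_0=0$. We call this the rigid theory.

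To gauge more than rigid rotations we use the geometry of the horizon. Take a frame in which $e_\varphi$ points along $H$. The null normals to the circle are then $E$ and $F$, and their expansions are proportional to the $F$ and $E$ components of $\omega_\varphi$, respectively. On a horizon the expansion along the generator $F$ vanishes. We assume that the other expansion does not, and normalize it by a local boost. This gives

$$A_\varphi=\mathcal JH+F,\qquad\tilde A_\varphi=\tilde{\mathcal J}H+F.\tag{6}$$

The equation of motion is $\dot A_\varphi=A_t'+[A_\varphi,A_t]$, where a prime denotes $\partial_\varphi$. For $A_t=wA_\varphi+xH$, with $w$ an arbitrary function of $t$ and $\varphi$, its $F$ component reads $w'+x=0$. We therefore impose

$$A_t=wA_\varphi-w'H,\qquad\tilde A_t=\tilde w\tilde A_\varphi-\tilde w'H.\tag{7}$$

The coefficient of $w'$ is fixed by (6), so no free parameter has been introduced. Both $e_t$ and $e_\varphi$ lie in the span of $H$ and $F$, and hence the boundary is null. The lapse along its generators is proportional to $w-\tilde w$.

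With (6) and (7), the term (5) becomes

$$\frac k{8\pi}\int(\mathcal J^2\delta w+w'\delta\mathcal J-\mathcal J\delta w')=\frac1{2\pi}\int T\,\delta w+\frac k{8\pi}\,\delta\!\int w'\mathcal J,$$

where

$$T=\frac k4(\mathcal J^2+2\mathcal J'),\qquad\tilde T=\frac{\tilde k}4(\tilde{\mathcal J}^2+2\tilde{\mathcal J}').\tag{8}$$

Choosing $B=-\frac1{8\pi}\int(kw'\mathcal J-\tilde k\tilde w'\tilde{\mathcal J})$, the whole boundary variation is

$$\frac1{2\pi}\int dt\,d\varphi\,(T\,\delta w-\tilde T\,\delta\tilde w).\tag{9}$$

### C. The induced theory on the horizon

The vanishing of the $E$ component of $A_\varphi$ is a first class condition in the Kac-Moody algebra. It generates the shift $\xi'-\mathcal J\xi$ of the $F$ component and leaves $\mathcal J$ unchanged. When the zero mode $\mathcal J_0$ is nonzero, setting the $F$ component to one fixes this freedom. Thus $\mathcal J$ keeps its Abelian current bracket, and so does $\tilde{\mathcal J}$. Writing

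$$\mathcal J=\frac2{\sqrt k}\sum a_ne^{in\varphi},\qquad\tilde{\mathcal J}=-\frac2{\sqrt{\tilde k}}\sum\tilde a_ne^{in\varphi},$$

the brackets become the commutators

$$[a_m,a_n]=\tfrac m2\delta_{m+n},\qquad[\tilde a_m,\tilde a_n]=-\tfrac m2\delta_{m+n}.\tag{10}$$

The remaining equation of motion is $\dot{\mathcal J}=(w\mathcal J)'-w''$. It implies $\dot T=wT'+2w'T-\frac k2w'''$, so $T$ generates reparametrizations with central charge $6k$.

Following [3], we set the lapse to zero for now, so that $\tilde w=w$. Chiral fields can live on such a boundary because they couple only to $w$. An example is a set of chiral bosons [19],

$$I_M=\frac1{4\pi}\int dt\,d\varphi\;X'\cdot(wX'-\dot X),\qquad T_M=\tfrac12X'^2.$$

By (9), the variation of $w(t,\varphi)$ imposes

$$T-\tilde T+T_M=0\tag{11}$$

at every point of the circle.

In the quantum theory we allow any unitary holomorphic conformal field theory with central charge $c_M>0$. We use only the following properties. Its states have positive norm and integer weights $n\geq0$. The multiplicities $\rho(n)$ are finite, with $\rho(0)=1$. The function $Z(z)=\sum\rho(n)e^{-nz}$ obeys

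$$Z(z)=e^{-c_Mz/24}\,e^{\pi^2c_M/6z}\,Z(4\pi^2/z).\tag{12}$$

Bosons on even self-dual lattices provide examples with $c_M=8,16,24,\dots$

## III. Quantum theory and black hole entropy

We shall use Ingham's theorem in the following form [20]. Let $g_n\ge0$ be nondecreasing. Suppose that $\sum g_ne^{-nz}\sim\mu z^\beta e^{\gamma/z}$, with $\gamma>0$, as $z\to0$ in every sector $|\mathrm{Im}\,z|\le\Delta\,\mathrm{Re}\,z$. Then

$$g_n\sim\frac{\mu\,\gamma^{\beta/2+1/4}}{2\sqrt\pi\;n^{\beta/2+3/4}}\;e^{2\sqrt{\gamma n}}.\tag{13}$$

In each application the hypothesis follows from (12) and from the modular transformation of the Dedekind function, which gives $\prod(1-e^{-nz})\sim\sqrt{2\pi/z}\,e^{-\pi^2/6z}$ in these sectors.

### A. The rigid theory at finite level

As in [2,3], both current algebras are represented with their positive modes annihilating the lowest states. Normalize the Casimir $C$ to be $j(j+1)$ for spin $j$. The Sugawara operator of each algebra is

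$$L_0=\frac1\lambda\Big(C+2\sum_{n>0}J_{-n}\cdot J_n\Big).$$

The shifted level $\lambda$ equals $-\kappa$ for $A$ and $\tilde\kappa$ for $\tilde A$, where

$$\kappa=k-2,\qquad\tilde\kappa=\tilde k+2.\tag{14}$$

In this subsection $\tilde k=k>2$. The lowest states form principal series representations $V_s$ and $V_{\tilde s}$, with $C=-(s^2+\frac14)$ on $V_s$. At total oscillator level $N$ the constraint is

$$N+\frac{s^2+\frac14}{k-2}-\frac{\tilde s^2+\frac14}{k+2}=0.\tag{15}$$

The non-Abelian terms could change the number of states by producing null vectors. We now show that there are none when $s\ne0$ and $\lambda\neq0$.

The null vectors form a submodule which does not meet level zero. If it is nonzero, take a vector in it at the lowest possible level $n>0$. All positive modes annihilate this vector, so the Sugawara formula gives it the real Casimir eigenvalue

$$C=-(s^2+\tfrac14)+\lambda n.$$

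The space at level $n$ is $U_n\otimes V_s$, where $U_n$ is a finite-dimensional representation with integer weights. By Kostant's theorem [21], every eigenvalue of $C$ on this product has the form $(m+is)^2-\frac14$, with $m$ a weight of $U_n$. Such a number is real only if $m=0$. Then $\lambda n=0$, which is a contradiction. The same argument applies to $V_{\tilde s}$.

The principal series is infinite-dimensional, and this overall degeneracy is divided out in [2]. We do so by fixing the eigenvalues of the two compact zero-mode generators. Each allowed weight occurs once in $V_s$ and once in $V_{\tilde s}$, so each ordered monomial in the creation operators gives exactly one state. The number of states at level $N$ is therefore $p_6(N)$ for every $k>2$, where

$$\sum_Np_d(N)q^N=\prod_{n\ge1}(1-q^n)^{-d}.$$

The signature follows by a continuity argument of the kind used in [22]. At fixed level and weights the Gram matrix is finite, continuous in $k$ and nondegenerate. Its signature can thus be computed at $k\to\infty$ with $s$ and $\tilde s$ fixed. In that limit the rescaled currents become free oscillators, three of each sign. The number of positive states minus the number of negative states is generated by

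$$\prod(1-q^n)^{-3}(1+q^n)^{-3}=\prod(1-q^{2n})^{-3}.$$

This difference is $p_3(N/2)$ for even $N$ and zero for odd $N$. It grows like $e^{\pi\sqrt N}$, while $p_6(N)$ grows like $e^{2\pi\sqrt N}$. Asymptotically, half of the states have negative norm.

We now fix $r_+$, that is $\sigma$, and sum over $r_-$ by counting each solution of the constraint once. With $\delta=\tilde\kappa-\kappa$,

$$\frac{\tilde s^2}{\tilde\kappa}-\frac{s^2}\kappa=\frac{\sigma^2}\delta-\frac\delta{\kappa\tilde\kappa}\Big(s+\frac{\kappa\sigma}\delta\Big)^2.\tag{16}$$

Here $\delta=4$, so (15) has two solutions for each integer $N\geq 0$ below

$$N_*=\frac{\sigma^2}4-\frac1{k^2-4}.$$

We exclude the discrete values of $\sigma$ for which $N_*$ is an integer or a solution has $s\tilde s=0$. Using (13) with $\mu=(2\pi)^{-3}$, $\beta=2$ and $\gamma=\pi^2$, we find

$$\Omega_{\rm rigid}=2\sum_{N<N_*}p_6(N)\sim\frac1{8\pi}\Big(\frac2\sigma\Big)^{7/2}e^{\pi\sigma}.\tag{17}$$

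By (4), the entropy of the rigid theory is

$$S_{\rm rigid}=\frac{2\pi r_+}{8G}-\frac72\ln\frac{r_+}G+O(1).\tag{18}$$

References [2,3] found a maximal level $\sigma^2$ rather than $\sigma^2/4$, and hence twice this entropy. The difference is unrelated to the limit $k\to\infty$. In our notation, the zero-mode terms used in [3] are $2s^2/(k-1)-2\tilde s^2/(k+1)$. Compared with (15), the Casimir is doubled and the shift of the level is halved, and each change doubles the maximal level. In [2] the coupling is $\sqrt2\,\ell/8G$, the trace is in the adjoint representation, and the metric is normalized so that the anti-de Sitter radius is $l=\sqrt2\,\ell$. This corresponds to $k=l/2G$, twice the value (3).

### B. Local reparametrizations. The anomaly and the physical states

We turn to the constraint (11). Its quantization requires a choice of the corrections to (8). We take those of the quantum Drinfeld-Sokolov reduction of the two current algebras above, which has central charge $13-6\lambda-6/\lambda$ [23]. Define

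$$Q=\sqrt\kappa+\frac1{\sqrt\kappa},\qquad\tilde Q=\sqrt{\tilde\kappa}+\frac1{\sqrt{\tilde\kappa}},\qquad R=\sqrt{\tilde\kappa}-\frac1{\sqrt{\tilde\kappa}},$$

so that $R^2=\tilde Q^2-4$. The modes of $T$ and $-\tilde T$ become

$$L_n=\sum_m:a_ma_{n-m}:+\,inQa_n+\tfrac14Q^2\delta_{n},$$

$$\tilde L_n=-\sum_m:\tilde a_m\tilde a_{n-m}:+\,inR\tilde a_n-\tfrac14R^2\delta_{n}.\tag{19}$$

Here $a_n^\dagger=a_{-n}$ and $\tilde a_n^\dagger=\tilde a_{-n}$. The zero modes are the real numbers

$$a_0=P=s/\sqrt\kappa,\qquad\tilde a_0=\tilde P=\tilde s/\sqrt{\tilde\kappa}.$$

The central charges of (19) are $1+6Q^2$ and $1-6R^2$. The constraints $\mathcal L_n=L_n+\tilde L_n+L_n^M$ are free of anomalies when their total central charge is 26. This condition reads

$$c_M=6(\tilde Q^2-Q^2)=6\delta\Big(1-\frac1{\kappa\tilde\kappa}\Big).\tag{20}$$

For every $k>2$ and $c_M>0$ it has exactly one solution with $\tilde\kappa>1$, and this solution has $\delta>0$. At large level, $\tilde k-k=(c_M-24)/6+O(k^{-2})$. In particular, for $c_M=24$ the bulk theory is Einstein gravity up to $\tilde k-k=4/(\kappa\tilde\kappa-1)$.

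The physical states are defined, as usual, by the relative BRST cohomology [15]. Let $\mathcal N$ be the total level of the oscillators $a_n,\tilde a_n$ and of the ghosts $b_n,c_n$, with $n\ne0$. Using (20), the zero-mode constraint is

$$\mathcal N+L_0^M=\nu,\qquad\nu\equiv\frac{c_M}{24}+\tilde P^2-P^2.\tag{21}$$

Its solutions form a finite-dimensional space $\mathcal C$, which is zero unless $\nu$ is a nonnegative integer. On $\mathcal C$ the operator

$$D=\sum_{n\ne0}c_{-n}\mathcal L_n-\frac12\sum_{m,\,n,\,m+n\ne0}(m-n)\,c_{-m}c_{-n}b_{m+n}$$

is Hermitian and satisfies $D^2=0$. We compute its cohomology by the light-cone argument of [15]. Its extension to background charges is due to [16].

Put $u_n=a_n+\tilde a_n$ and $v_n=a_n-\tilde a_n$. The only nonzero commutators are $[u_m,v_n]=m\delta_{m+n}$. For $n\neq 0$, give $v_n$ degree $+1$ and $u_n$ degree $-1$. All other operators have degree zero. Then $D=D_{-1}+D_0+D_1$, with

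$$D_{-1}=\sum_{n\ne0}f_nc_{-n}u_n,\qquad f_n=P-\tilde P+\tfrac{i}2n(Q+R).\tag{22}$$

Since $Q+R>0$, no $f_n$ vanishes. We may therefore define the operator $Y=\sum_{n\ne0}f_n^{-1}v_{-n}b_n$, which has degree $+1$ and obeys

$$\{D_{-1},Y\}=\sum_{n>0}\big(v_{-n}u_n+u_{-n}v_n+nc_{-n}b_n+nb_{-n}c_n\big)=\mathcal N.$$

It follows that $U=\{D,Y\}$ equals $\mathcal N$ plus terms which raise the degree. Moreover, $U$ commutes with $D$ and preserves ghost number.

Split $\mathcal C$ into the generalized kernel $\mathcal C_0$ of $U$ and the complementary subspace on which $U$ is invertible. A closed vector $\psi$ in the second subspace is exact, because $\psi=D(YU^{-1}\psi)$. Only $\mathcal C_0$ contributes to the cohomology.

The operator $U$ is triangular with diagonal part $\mathcal N$. The kernel of $\mathcal N$ consists of matter states of weight $\nu$ with no other excitation, and these have degree zero and ghost number zero. Hence every $\psi\in\mathcal C_0$ has ghost number zero and has the form

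$$\psi=\psi_0+(\text{terms of positive degree}),$$

where $\psi\mapsto\psi_0$ is a bijection onto $\ker\mathcal N$. Since $D$ preserves $\mathcal C_0$ and raises ghost number, it vanishes there. The cohomology is thus $\mathcal C_0$ itself.

Finally, the degree operator $\sum_{n>0}(v_{-n}u_n-u_{-n}v_n)/n$ is anti-Hermitian. The inner product therefore pairs only opposite degrees, and $\langle\psi|\psi\rangle=\langle\psi_0|\psi_0\rangle$.

We conclude that the sector $(P,\tilde P)$ contains exactly $\rho(\nu)$ physical states, and that their inner product is positive definite. No infinite degeneracy has to be divided out.

### C. Counting of states

At finite level the Bekenstein-Hawking entropy takes the form

$$\mathcal S=2\pi(QP+\tilde Q\tilde P)=2\pi\Big[\Big(1+\frac1\kappa\Big)s+\Big(1+\frac1{\tilde\kappa}\Big)\tilde s\Big].\tag{23}$$

This is the exponent of the density of black hole states found in [6,7], for central charges $1+6Q^2$ and $1+6\tilde Q^2$. For a black hole of given $r_\pm$ it reduces to (4) at large level. We hold $\mathcal S$ fixed and, as in [2,3], let the other zero mode range over all real values.

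The count rests on the identity

$$(\tilde Q^2-Q^2)(\tilde P^2-P^2)=(QP+\tilde Q\tilde P)^2-(\tilde QP+Q\tilde P)^2.\tag{24}$$

By the anomaly condition (20), the first factor on the left is $c_M/6$. Equation (21) becomes

$$\nu=\nu_*-\frac6{c_M}(\tilde QP+Q\tilde P)^2,\qquad\nu_*=\frac{c_M}{24}+\frac{3\mathcal S^2}{2\pi^2c_M}.\tag{25}$$

Because $\tilde Q\ne Q$, the combination $\tilde QP+Q\tilde P$ is independent of $\mathcal S$. Each integer $0\le\nu<\nu_*$ therefore occurs in exactly two sectors. For noninteger $\nu_*$ the number of physical states is

$$\Omega=2\sum_{\nu<\nu_*}\rho(\nu).\tag{26}$$

If $\nu_*$ is an integer one adds $\rho(\nu_*)$, which does not change the asymptotics. Formula (26) is exact, and $k$ has dropped out of it.

The partial sums of $\rho$ are generated by $Z(z)/(1-e^{-z})$. By (12), we can apply (13) with $\mu=1$, $\beta=-1$ and $\gamma=\pi^2c_M/6$. From (25),

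$$2\sqrt{\gamma\nu_*}=\mathcal S+O(1/\mathcal S).$$

The central charge cancels: more fields give more states at each level, but by (20) they also lower the highest level available. We obtain (1), or equivalently

$$S=\ln\Omega=\mathcal S-\frac12\ln\frac{\pi\mathcal S}2+o(1).\tag{27}$$

For a given matter theory the error term does not depend on $k$.

One may prefer to fix $\sigma=s+\tilde s$, exactly as in [3]. Then (16) gives $\nu_*=c_M/24+\sigma^2/\delta$, and (27) holds with $\mathcal S$ replaced by

$$2\pi\sigma\sqrt{\frac{c_M}{6\delta}}=2\pi\sigma\sqrt{1-\frac1{\kappa\tilde\kappa}}.\tag{28}$$

This is the Bekenstein-Hawking value with a relative correction of order $k^{-2}$. The left side of (28) also accounts for (18). The rigid theory has six oscillators and $\delta=4$, so the corresponding square root is $1/2$.

### D. The generally covariant theory

Reference [3] also wrote down, without quantizing it, a theory in which the lapse is varied. Its counterpart for the conditions (6) and (7) has independent $w$ and $\tilde w$. We take $k=\tilde k$, couple a chiral theory to $\tilde w$, and couple its mirror image to $w$. There are now two constraints,

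$$\tilde T=T_M,\qquad T=\bar T_M.$$

We quantize the first with the generators $\tilde L_n+L_n^M$, and the second as its mirror image. Both halves then have shifted level $k+2$, and $Q=\tilde Q$. The anomalies cancel when

$$c_M=1+6Q^2=\frac{3l}{2G}+O(1).\tag{29}$$

With holomorphic matter this selects a discrete set of levels. We consider $P,\tilde P>0$, which is the black hole range $|r_-|<r_+$.

A unitary theory with $c_M>1$ decomposes into the Virasoro vacuum module and irreducible Verma modules [24]. Here the latter have weights $h=1,2,\dots$, with multiplicities $m_h$. Each is isomorphic to a Fock module of the $a_n$ with zero mode $P'$, where $P'^2=h-Q^2/4$, since it embeds in that module and has the same character.

We can thus apply Sec. III B with trivial matter. For real $P'$ there is one physical state, of positive norm, if $P'^2=\tilde P^2$, and none otherwise. For imaginary $P'$ we have $\mathrm{Re}f_n=-\tilde P\ne0$, so the computation of the cohomology still holds and gives no states. The Fock module with $h=0$ has two composition factors, the vacuum module and the Verma module with $h=1$. This Fock module and this Verma module both have imaginary $P'$, so by the long exact sequence the vacuum module contributes nothing either.

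The physical states of this half are therefore the matter primaries of weight $Q^2/4+\tilde P^2$. Their multiplicities satisfy

$$\sum_hm_he^{-hz}=Z(z)\prod_{n\ge1}(1-e^{-nz})-1+e^{-z}.$$

We apply (13) to the partial sums, with $\mu=\sqrt{2\pi}$, $\beta=-3/2$ and $\gamma=\pi^2Q^2$, and multiply the two halves. The number of states whose labels do not exceed $P$ and $\tilde P$ is

$$\Omega_{\rm cov}\sim\frac{e^{\mathcal S}}{2\pi^2Q^2}\qquad(P,\tilde P\to\infty).\tag{30}$$

No sum over large $r_-$ is needed here. The counting itself is that of Cardy and Strominger [4], and the role of the primaries agrees with [25]. What the horizon conditions add is that the central charge (29) is forced by gauge invariance.

Two features of the ensemble used in (18) and (27) limit their interpretation. Both are inherited from [2,3], and neither affects (30).

First, the sums are dominated by $P<0$, that is, by $r_->r_+$. In those sectors the boundary is the inner horizon of the classical solution. If (26) is restricted to $P,\tilde P\ge0$, the largest level occurs at $P=0$ and the exponent drops to $\mathcal S\sqrt{1-Q^2/\tilde Q^2}$.

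Second, the result depends on terms of relative order $1/k$ in the quantity held fixed. Suppose one fixes $2\pi(\alpha P+\tilde\alpha\tilde P)$, with $\alpha^2=Q^2+\epsilon$, $\tilde\alpha^2=\tilde Q^2+\tilde\epsilon$ and $\tilde\alpha>\alpha>0$. The identity (24), written for $\alpha$ and $\tilde\alpha$, shows that the leading entropy is this quantity multiplied by

$$\big[1+6(\tilde\epsilon-\epsilon)/c_M\big]^{-1/2}.$$

The factor is one if both halves receive the same correction. For bounded corrections it tends to one when there are many horizon fields, a control which the rigid theory lacks. It is essential, however, to fix the Noether charge. The length built from the shifted holonomies, proportional to $s/\kappa+\tilde s/\tilde\kappa$, vanishes at the maximum of (16), and the sum at a fixed value of that length diverges in both theories. Equation (27) is thus an equality between the statistical entropy of the horizon theory and the Noether charge entropy, including the Chern-Simons part required by the anomaly.

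## References

[1] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69**, 1849 (1992).

[2] S. Carlip, Phys. Rev. D **51**, 632 (1995), gr-qc/9409052.

[3] M. Bañados and A. Gomberoff, Phys. Rev. D **55**, 6162 (1997), gr-qc/9611044.

[4] A. Strominger, JHEP **02** (1998) 009; J. Cardy, Nucl. Phys. B **270**, 186 (1986).

[5] S. Carlip, Class. Quantum Grav. **15**, 3609 (1998).

[6] L. McGough and H. Verlinde, JHEP **11** (2013) 208; T. Mertens, J. Simón and G. Wong, arXiv:2210.14196.

[7] C. Krishnan and P. S. Pathak, arXiv:2601.18775; see also C. Krishnan and R. Mitra, arXiv:2608.14541.

[8] C.-M. Chang, R. Liu and W.-J. Ma, arXiv:2609.39930.

[9] H. Afshar, D. Grumiller, M. M. Sheikh-Jabbari and H. Yavartanoo, JHEP **08** (2017) 087; A. Bagchi, D. Grumiller and M. M. Sheikh-Jabbari, arXiv:2210.10794.

[10] J. Maldacena and A. Strominger, gr-qc/9801096.

[11] M. Bañados, Phys. Rev. D **52**, 5816 (1995); M. Bañados, T. Brotz and M. Ortiz, hep-th/9802076.

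[12] H. Afshar et al., Phys. Rev. D **93**, 101503 (2016).

[13] C. Callan and J. Harvey, Nucl. Phys. B **250**, 427 (1985); S. Carlip, gr-qc/0702107.

[14] L. Susskind and J. Uglum, Phys. Rev. D **50**, 2700 (1994); T. Jacobson, gr-qc/9404039.

[15] M. Kato and K. Ogawa, Nucl. Phys. B **212**, 443 (1983); I. Frenkel, H. Garland and G. Zuckerman, Proc. Natl. Acad. Sci. USA **83**, 8442 (1986); J. Polchinski, *String Theory*, Vol. 1 (Cambridge, 1998), Sec. 4.4.

[16] P. Bouwknegt, J. McCarthy and K. Pilch, Commun. Math. Phys. **145**, 541 (1992); T. Bautista, A. Dabholkar and H. Erbin, arXiv:1905.12689; T. Bautista, H. Erbin and M. Kudrna, arXiv:2002.01722.

[17] A. Achúcarro and P. Townsend, Phys. Lett. B **180**, 89 (1986); E. Witten, Nucl. Phys. B **311**, 46 (1988).

[18] S. Solodukhin, Phys. Rev. D **74**, 024015 (2006); Y. Tachikawa, Class. Quantum Grav. **24**, 737 (2007).

[19] R. Floreanini and R. Jackiw, Phys. Rev. Lett. **59**, 1873 (1987).

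[20] A. E. Ingham, Ann. Math. **42**, 1075 (1941); K. Bringmann, C. Jennings-Shaffer and K. Mahlburg, Ramanujan J. **61**, 55 (2023).

[21] B. Kostant, J. Funct. Anal. **20**, 257 (1975).

[22] L. Dixon, M. Peskin and J. Lykken, Nucl. Phys. B **325**, 329 (1989).

[23] M. Bershadsky and H. Ooguri, Commun. Math. Phys. **126**, 49 (1989); B. Feigin and E. Frenkel, Phys. Lett. B **246**, 75 (1990).

[24] V. Kac and A. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras* (World Scientific, 1987).

[25] J. Kim and M. Porrati, JHEP **10** (2015) 096.
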